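\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bm{b}}
\newcommand{\bx}{\bm{x}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The Local Statistics of Halton Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halton sequences are known not to have Poissonian pair correlations. We determine which local statistics they do have. In every dimension $d\ge2$ the first $N$ points, rescaled to unit density, are asymptotically described by an explicit point process whose parameter is almost periodic in $\log N$. All limiting pair correlation measures are singular. For every norm, the pair correlation function $F_N(s)$ converges for no $s>0$ and is Poissonian along no subsequence. For small $s$ and most $N$ it has size $\exp(-\Theta(1/s))$ instead of $s^d$. We also prove that the minimal distance among the first $N$ points is $N^{-1/d+o(1)}$. The proofs combine an analysis of carries with the $p$-adic Subspace Theorem.
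\end{abstract}

\section{Introduction}

Fix a norm $|\cdot|_*$ on $\R^d$. Let $B(s)$ and $B^\circ(s)$ be its closed and open balls of radius $s$ about the origin, and let $V$ be the volume of $B(1)$. We write $\langle\bx\rangle$ for the representative of $\bx$ modulo $\Z^d$ in $[-\frac12,\frac12)^d$, and $\|x\|$ for the distance from $x\in\R$ to $\Z$. The pair correlation function of a sequence $(\bx_n)_{n\ge0}$ in $[0,1)^d$ is
$$F_N(s):=\frac1N\#\big\{0\le n\ne m<N: N^{1/d}\langle\bx_m-\bx_n\rangle\in B(s)\big\}.$$
The pair correlations are called Poissonian if $F_N(s)\to Vs^d$ for all $s>0$, as happens almost surely for independent uniform points. For the maximum norm this notion was introduced in \cite{HKLSU}.

Low discrepancy does not rule out Poissonian pair correlations \cite{Por,TZZ}, but the classical constructions are expected to be too regular for them. Larcher and Stockinger \cite[Problem~5]{LS} conjectured this for Halton sequences, and Hofer and Kaltenb\"ock \cite{HK} proved it. Their proof finds, for a sparse set of $N$, too many pairs whose distances in the maximum norm lie in one short interval. It leaves open how the points are spaced for all other $N$.

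For Kronecker sequences such questions are answered by an orbit in a space of lattices, see \cite{Mar,MS}. The aim of this paper is to give an equally complete description for Halton sequences and to work out its consequences.

\subsection{Halton sequences and their limit processes}

Throughout, we consider the following sequence \cite{Hal}.

\medskip
\textit{Let $d\ge2$ and let $b_1,\dots,b_d\ge2$ be pairwise coprime. For $n=\sum_{i\ge0}n_ib^i$ in base $b$ put $\phi_b(n):=\sum_{i\ge0}n_ib^{-i-1}$. The Halton sequence is given by $\bx_n:=(\phi_{b_1}(n),\dots,\phi_{b_d}(n))$.}
\medskip

The local statistics of its first $N$ points, such as correlations of any order and nearest neighbour distances, are contained in the point process
$$\Xi_N:=\big\{N^{1/d}\langle\bx_m-\bx_n\rangle:0\le m<N,\ m\ne n\big\},$$
where $n$ is uniformly distributed in $\{0,\dots,N-1\}$.

To describe the limits of $\Xi_N$, let $\Q_b$ be the ring of $b$-adic numbers $z=\sum_{i\ge i_0}z_ib^i$ and let $\Z_b$ be the ring of $b$-adic integers. Equip $\Omega_b:=\{0,\dots,b-1\}^\Z$ with the uniform product measure. For $t\in\Omega_b$ let $t\oplus z\in\Omega_b$ be the result of addition with carries: it agrees with $t$ below $i_0$, and $\sum_{i\ge i_0}(t\oplus z)_ib^i=\sum_{i\ge i_0}t_ib^i+z$ in $\Q_b$. Put
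$$\Delta_b(t,z):=\sum_{i\in\Z}\big((t\oplus z)_i-t_i\big)b^{-i-1}\in\R.$$
Further, let $D:=b_1\cdots b_d$, $R:=\Z[1/D]$ and $U:=\prod_j\Z_{b_j}^\times$. For $k\in\Z^d$ we write $\bb^k:=\prod_jb_j^{k_j}$.

\medskip
\textit{Let $\lambda\in\R_{>0}^d$, $\eps\in U$ and $L:=\lambda_1\cdots\lambda_d$. Choose $u\in[0,L)$ and $t^{(j)}\in\Omega_{b_j}$ independently and uniformly, and define}
$$\Xi(\lambda,\eps):=\Big\{\big(\lambda_j\Delta_{b_j}(t^{(j)},\eps_jr)\big)_{j=1}^d:\ r\in R\setminus\{0\},\ 0\le u+r<L\Big\}.$$

We regard this as a random counting measure. Its expectation is
\begin{equation}\label{eq:gamma}
\gamma_{\lambda,\eps}=\sum_{r\in R,\ 0<|r|<L}\Big(1-\frac{|r|}{L}\Big)\nu_r,
\end{equation}
where $\nu_r$ is the law of $(\lambda_j\Delta_{b_j}(t^{(j)},\eps_jr))_j$.

The law of $\Xi(\lambda,\eps)$ does not change if $(\lambda,\eps)$ is multiplied by
$$\iota(k):=\big((b_j^{-k_j})_j,\,(\bb^k/b_j^{k_j})_j\big),\qquad k\in\Z^d.$$
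To see this, divide $r$ and $u$ by $\bb^k$ and shift the digits of $t^{(j)}$ by $k_j$ places. Hence we may write $\Xi(g)$ and $\gamma_g$ for $g$ in the compact abelian group
$$G:=(\R_{>0}^d\times U)/\iota(\Z^d).$$
For $y>0$ let $g(y)\in G$ be the class of $((y^{1/d},\dots,y^{1/d}),1)$, and let $H$ be the closure of this one-parameter subgroup.

\begin{thm}\label{thm:limit}
The law of $\Xi(g)$ depends continuously on $g\in H$. If $N\to\infty$ along a sequence with $g(N)\to g$, then $\Xi_N\to\Xi(g)$ in distribution, with convergence of all moment measures. The limit points of $(\Xi_N)$ are exactly the processes $\Xi(g)$, $g\in H$. Each pair correlation measure $\gamma_g$ is singular with respect to Lebesgue measure.
\end{thm}

Convergence of measures on $\R^d$ is always meant in the vague sense. In particular, for every continuous $f$ with compact support,
$$\frac1N\sum_{0\le n\ne m<N}f\big(N^{1/d}\langle\bx_m-\bx_n\rangle\big)=\int f\,d\gamma_{g(N)}+o(1),$$
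and the main term is an almost periodic function of $\log N$.

\subsection{Pair correlations}

The Poissonian property requires that $F_N(s)$ converges and that the limit has the right value. Our second result shows that Halton sequences miss the first requirement at every $s$ and the second along every subsequence. Either part contains \cite[Theorem~2]{HK} for $d\ge2$.

\begin{thm}\label{thm:never}
For every norm the following holds.
\begin{enumerate}
\item[(a)] There is no $s>0$ for which $F_N(s)$ converges as $N\to\infty$.
\item[(b)] Let $s_0>0$. There is no sequence $N_1<N_2<\cdots$ such that $F_{N_i}(s)\to Vs^d$ for all $s\in(0,s_0)$.
\end{enumerate}
\end{thm}

Next we determine the typical size of $F_N(s)$ for small $s$. Halton points repel each other more strongly than any power law, at a rate whose order does not depend on the dimension. Recall that the lower logarithmic density of $\mathcal N\subseteq\N$ is $\liminf_{X\to\infty}(\log X)^{-1}\sum_{N\in\mathcal N,\,N\le X}1/N$.

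\begin{thm}\label{thm:repulsion}
For every norm and every $\delta>0$ there are $C,s_0>0$ such that, for each $s\in(0,s_0)$, the set of $N$ with
$$\exp\Big(-\frac Cs\Big)\le F_N(s)\le\exp\Big(-\frac1{Cs}\Big)$$
has lower logarithmic density at least $1-\delta$.
\end{thm}

\subsection{Minimal distances}

Let $\delta_N$ be the smallest distance between two of the first $N$ points. The pigeonhole principle gives $\delta_N\ll N^{-1/d}$, and sequences for which this is nearly sharp are of interest in scattered data approximation. Goda, Hofer and Suzuki \cite{GHS} proved that $N^{1/d}\delta_N$ is not bounded away from zero for Halton sequences. By Theorem~\ref{thm:repulsion}, it is in fact smaller than any given $s>0$ on a set of logarithmic density one.

In the other direction, we are not aware of a bound better than the trivial $\delta_N\gg1/N$, which is the worst-case order for the two-dimensional Sobol' sequence \cite{Goda}. We obtain the optimal exponent, in a stronger multiplicative form.

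\begin{thm}\label{thm:separation}
For every $\eta>0$ there is $c>0$ such that
$$\prod_{j=1}^d\big\|\phi_{b_j}(m)-\phi_{b_j}(n)\big\|\ge c\,m^{-1-\eta}\qquad\text{for all }0\le n<m.$$
In particular, $\delta_N=N^{-1/d+o(1)}$.
\end{thm}

For Kronecker sequences generated by algebraic numbers which together with $1$ are linearly independent over $\Q$, the same inequality is a theorem of Schmidt \cite{Sch}. For random points, $\delta_N$ is typically of order $N^{-2/d}$.

\medskip
Section~\ref{sec:proofs} opens with Proposition~\ref{prop:carry}, which translates closeness of two points into a congruence, and with the Diophantine results that we need. Its four subsections apply these tools to the four theorems. In Section~\ref{sec:discussion} we relate $H$ to a transcendence problem raised in \cite{HK}, give a partial answer to that problem, and state what remains open.

\section{Proofs}\label{sec:proofs}

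Two points can be close without lying in a common small $b$-adic interval. The following proposition shows that this happens only through one pattern of carries. A congruence modulo $b^\ell$ in $\Q_b$ means that the difference lies in $b^\ell\Z_b$. Implied constants may always depend on the bases and the norm.

\begin{prop}\label{prop:carry}
Let $b\ge2$, $z\in\Q_b$ and $\ell\in\Z$.
\begin{enumerate}
\item[(i)] If $|\Delta_b(t,z)|<b^{-\ell}$, then
\begin{equation}\label{eq:carry}
z\equiv\pm(b+1)b^\kappa\pmod{b^\ell}
\end{equation}
for some $\kappa\le\ell$ such that the digits $t_i$ with $\kappa<i<\ell$ are all $b-1$ (for the sign $+$) or all $0$ (for the sign $-$).
\item[(ii)] If \eqref{eq:carry} holds with $\kappa\le\ell$, then $|\Delta_b(t,z)|\le2b^{-\ell}$ with probability at least $b^{\kappa-\ell}$.
\item[(iii)] If $z\in\Z[1/b]\setminus\{0\}$, then $\Delta_b(t,z)\in\Z[1/b]\setminus\{0\}$ almost surely.
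\item[(iv)] Let $n,m,\ell\in\N_0$ and $\|\phi_b(m)-\phi_b(n)\|<b^{-\ell}$. Then $m-n\equiv cb^\kappa\pmod{b^\ell}$ for some $c\in\{\pm1,\pm(b+1)\}$ and $0\le\kappa\le\ell$ such that the digits $n_i$ with $\kappa<i<\ell$ are all $b-1$ or all $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $t':=t\oplus z$ and choose $i_0\le\ell$ with $z\in b^{i_0}\Z_b$. The integer
$$A:=\sum_{i_0\le i<\ell}t_i'b^{\ell-1-i}-\sum_{i_0\le i<\ell}t_ib^{\ell-1-i}$$
satisfies $|A-b^\ell\Delta_b(t,z)|\le1$. Moreover, $z\equiv\sum_{i_0\le i<\ell}(t_i'-t_i)b^i\pmod{b^\ell}$.

(i) Here $A\in\{-1,0,1\}$. If $A=0$, then $z\equiv0$ and we take $\kappa=\ell$. If $A=1$, let $\kappa$ be the largest index below $\ell$ with $t_\kappa\ne b-1$. Then $\kappa\ge i_0$, the digits below $\kappa$ are unchanged, $t'_\kappa=t_\kappa+1$, and $t_i'=0$ for $\kappa<i<\ell$. Therefore
$$z\equiv b^\kappa-(b-1)\sum_{\kappa<i<\ell}b^i\equiv(b+1)b^\kappa\pmod{b^\ell}.$$
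If $A=-1$, exchange $t$ and $t'$.

(ii) If $\kappa=\ell$, then $A=0$ for all $t$. Otherwise prescribe $(t_\kappa,\dots,t_{\ell-1})$ to be $(0,b-1,\dots,b-1)$ for the sign $+$ and $(b-1,0,\dots,0)$ for the sign $-$. Then $A=\pm1$.

(iii) Almost surely both $0$ and $b-1$ occur in $t$ at arbitrarily large positions. Then every carry or borrow stops, so $t$ and $t'$ differ in a finite, non-empty set of positions.

(iv) If $t$ is the digit sequence of $n$, extended by zeros, then $\Delta_b(t,m-n)=\phi_b(m)-\phi_b(n)$. If this has absolute value less than $b^{-\ell}$, we apply (i) with $i_0=0$. Otherwise one of the two values is less than $b^{-\ell}$ and the other exceeds $1-b^{-\ell}$. Then $n$ and $m$ are congruent to $0$ and $-1$ modulo $b^\ell$, in some order, and we take $\kappa=0$ and $c=\pm1$.
\end{proof}

Let $S$ consist of $\infty$ and the primes dividing $D$. We use two classical results, see \cite[Chapter~7]{BG}.

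The \textit{Subspace Theorem} of Schmidt and Schlickewei concerns, for each $v\in S$, linearly independent linear forms $L_{v,1},\dots,L_{v,n}$ in $n$ variables with rational coefficients. It states that for every $\eta>0$ the non-zero $x\in\Z^n$ with
$$\prod_{v\in S}\prod_{i=1}^n|L_{v,i}(x)|_v\le\big(\max_i|x_i|\big)^{-\eta}$$
lie in finitely many proper subspaces of $\Q^n$.

The \textit{$S$-unit theorem} of Evertse and of van der Poorten and Schlickewei states that an equation $a_1y_1+\dots+a_ny_n=0$ with fixed non-zero rational coefficients has, up to scaling, only finitely many solutions in $S$-units with no vanishing proper subsum.

The following consequence is standard.

\begin{lemma}\label{lem:units}
Let $n\ge2$ and let $(y_1,\dots,y_n)$ run through a sequence of tuples of positive integers composed of primes dividing $D$. Suppose that each quotient $y_i/y_{i'}$ with $i\ne i'$ takes every value only finitely often.
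\begin{enumerate}
\item[(a)] A proper subspace of $\Q^n$ contains only finitely many terms of the sequence.
\item[(b)] Let $a_1,\dots,a_n\in\Q$ with $a_1\ne0$, let $v\in S$ and $\eta>0$. Then all but finitely many terms satisfy $|\sum_ia_iy_i|_v>|y_1|_v(\max_iy_i)^{-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a non-trivial linear relation held infinitely often, then so would one of its minimal vanishing subsums. By the $S$-unit theorem, some quotient would take one value infinitely often. This proves (a).

For (b), take the coordinate forms at all places, but replace $y_1$ by $\sum_ia_iy_i$ at $v$. By the product formula the double product equals $|\sum_ia_iy_i|_v/|y_1|_v$. Now apply the Subspace Theorem and (a).
\end{proof}

\subsection{Application to the limit processes}

The neighbourhood of $\bx_n$ is decided by $n/N$ and by the digits of $n$ whose place value is about $N^{1/d}$. The moduli involved have a product larger than $N$, so the Chinese Remainder Theorem does not show that these data are independent. We use Lemma~\ref{lem:units} instead.

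\begin{lemma}\label{lem:equi}
Let $k_j=k_j(N)$ be integers with $b_j^{k_j}\asymp N^{1/d}$. As $N\to\infty$, the points
$$\big(n/N,\{n/b_1^{k_1}\},\dots,\{n/b_d^{k_d}\}\big),\qquad0\le n<N,$$
become uniformly distributed in $[0,1)^{d+1}$.
\end{lemma}

\begin{proof}
Fix a non-zero $(h_0,\dots,h_d)\in\Z^{d+1}$ and put $\theta:=h_0/N+\sum_jh_jb_j^{-k_j}$. By Weyl's criterion we have to show that $\sum_{n<N}e^{2\pi in\theta}=o(N)$. This is clear if $h_1=\dots=h_d=0$.

Otherwise let $y_j:=\bb^k/b_j^{k_j}\asymp N^{1-1/d}$. The fraction $y_i/y_j=b_j^{k_j}/b_i^{k_i}$ is reduced and its numerator tends to infinity. So Lemma~\ref{lem:units}(b) applies with $v=\infty$ and gives $|\sum_jh_jy_j|\to\infty$. Since $\bb^k\asymp N$, we get $N|\theta|\to\infty$. As $\theta\to0$, the geometric sum is $O(1/|\theta|)=o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Choose $k_j$ with $\lambda_j:=N^{1/d}b_j^{-k_j}\in[1,b_j)$, and put $M:=\bb^k$ and $\eps_j:=M/b_j^{k_j}$. Then $(\lambda,\eps)$ represents $g(N)$, and $L=N/M\le D$. By passing to subsequences we may assume that these representatives converge in $\prod_j[1,b_j]\times U$ to a representative of $g$.

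Let $t_i^{(j)}$ be the digit of $n$ in base $b_j$ at position $k_j+i$, and let $u:=n/M$. If $m=n+rM$ is an integer, then $0\le m<N$ is equivalent to $0\le u+r<L$, and in this case
\begin{equation}\label{eq:exact}
N^{1/d}\big(\phi_{b_j}(m)-\phi_{b_j}(n)\big)=\lambda_j\Delta_{b_j}(t^{(j)},\eps_jr).
\end{equation}
Apply Lemma~\ref{lem:equi} with $k_j$ increased by an arbitrary constant. It shows that $(n/N,t^{(1)},\dots,t^{(d)})$ converges in law to a tuple of independent uniform variables.

For $W\in\N$ let $\Xi_N^W$ and $\Xi^W(g)$ be the parts of the two processes that come from the finitely many $r\in D^{-W}\Z$ with $0<|r|<D$. For these $r$ and large $N$, the number $rM$ is an integer, and $\langle\bx_m-\bx_n\rangle=\bx_m-\bx_n$ because \eqref{eq:exact} is bounded. The right-hand side of \eqref{eq:exact} is continuous in $(\lambda,\eps,t^{(j)})$, and $u+r\in\{0,L\}$ has probability zero in the limit. Hence $\Xi_N^W\to\Xi^W(g)$ in distribution. For the same reason the law of $\Xi^W$ is continuous in $(\lambda,\eps)$.

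To remove the truncation, fix $s>0$ and integers $W>w\ge0$ with $2^w>s$. Suppose that for no $j$ the digits $t_i^{(j)}$, $-W\le i<-w$, are all equal. This fails with probability at most $d\,2^{1+w-W}+o(1)$. Consider a point of $\Xi(g)$ or of $\Xi_N$ in $[-s,s]^d$. We apply Proposition~\ref{prop:carry}(i) with $\ell=-w$ in the first case, and (iv) with $\ell=k_j-w$ in the second. Both give $r\in b_j^{-W}\Z_{b_j}$ for all $j$, that is, $r\in D^{-W}\Z$. So the full and the truncated processes agree on $[-s,s]^d$. Letting $W\to\infty$ proves that $\Xi(g)$ is locally finite, that its law is continuous in $g$, and that $\Xi_N\to\Xi(g)$.

By the Chinese Remainder Theorem, a box $\prod_j[a_jb_j^{-k_j},(a_j+1)b_j^{-k_j})$ contains at most $D$ of the first $N$ points. Thus the number of points of $\Xi_N$ in $[-s,s]^d$ is bounded in terms of $s$, and all moment measures converge.

A non-trivial character of $H$ maps $g(y)$ to $y^{i\tau}$ with $\tau\ne0$, and $\sum_{N\le X}N^{-1+i\tau}$ is bounded. Therefore
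\begin{equation}\label{eq:logequi}
\text{$(g(N))_{N\ge1}$ is uniformly distributed in $H$ with respect to the weights $1/N$.}
\end{equation}
In particular, the limit points of $(g(N))$ are exactly the elements of $H$.

It remains to prove singularity. Let $c_i\in\{0,1\}$ be the carries in $t\oplus z$, so that $(t\oplus z)_i=t_i+z_i+c_i-bc_{i+1}$ and $c_{i_0}=0$. Then
$$\Delta_b(t,z)=\sum_{i\ge i_0}z_ib^{-i-1}-(b^2-1)\sum_{i>i_0}c_ib^{-i-1}.$$
For $b\ge3$ the last sum omits the digit $2$. For $b=2$ the pattern $(c_i,c_{i+1})=(z_i,1-z_i)$ is impossible at every position $i$. In both cases $\Delta_b(t,z)$ lies in a Lebesgue null set that depends only on $z$. So every $\nu_r$ in \eqref{eq:gamma} is singular.
\end{proof}

The bound on the number of points passes to the limits $\Xi(g)$. Hence $\gamma_g$ is locally finite and continuous in $g\in H$. Moreover, along any sequence with $g(N)\to g$,
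\begin{equation}\label{eq:port}
\gamma_g(B^\circ(s))\le\liminf F_N(s)\le\limsup F_N(s)\le\gamma_g(B(s)).
\end{equation}

\subsection{Application to pair correlations}

The construction at the end of the next proof combines Euler's theorem with simultaneous approximation. This idea is taken from \cite{HK}; compare also \cite{GHS}.

\begin{proof}[Proof of Theorem \ref{thm:never}(a)]
Let $\mu_r$ be the law of $(\Delta_{b_j}(t^{(j)},r))_j$. By \eqref{eq:gamma},
$$\psi(y):=\gamma_{g(y)}(B(s))=\sum_{r\in R,\ 0<|r|<y}\Big(1-\frac{|r|}y\Big)\mu_r\big(B(sy^{-1/d})\big),\qquad y>0.$$
Suppose that $F_N(s)$ converges. For all but countably many $y$, no $\mu_r$ charges the boundary of $B(sy^{-1/d})$. For these $y$, \eqref{eq:port} shows that $\psi(y)$ equals the limit of $F_N(s)$.

For $y\in[y_0/2,2y_0]$, each term of $\psi(y)$ is at most twice the corresponding term of the convergent series for $\gamma_{g(4y_0)}(B(8s))$. So by dominated convergence,
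$$0=\psi(y_0-)-\psi(y_0+)=\sum_{0<|r|<y_0}\Big(1-\frac{|r|}{y_0}\Big)\mu_r\big(\partial B(sy_0^{-1/d})\big)$$
for every $y_0>0$. We reach a contradiction if we find $r\ne0$ and an atom $v\ne0$ of $\mu_r$ with $|r|\,|v|_*^d<s^d$, because we can then take $y_0=(s/|v|_*)^d$.

Let $w\in\N$ and let $q$ be the order of $(\Z/b_1^w\Z)^\times$. By Dirichlet's theorem there are arbitrarily large $T$ with $\|T/(q\log b_j)\|\le1/q$ for all $j$. So there are multiples $k_j\ge w$ of $q$ with $|k_j-T/\log b_j|\le1$. The integer $r:=(b_1+1)b_1^{-w}\bb^k$ satisfies
$$r\equiv(b_1+1)b_1^{k_1-w}\pmod{b_1^{k_1}},\qquad r\equiv0\pmod{b_j^{k_j}}\quad(j\ge2).$$
By Proposition~\ref{prop:carry}(ii) and (iii), $\mu_r$ has an atom $v\ne0$ with $|v_j|\le2b_j^{-k_j}\ll e^{-T}$. Thus $|r|\,|v|_*^d\ll b_1^{-w}$, which is less than $s^d$ for large $w$.
\end{proof}

For part (b) we study $\gamma_g$ near the origin. Represent $g\in H$ by $(\lambda,\eps)$ with $\lambda_j\in[1,b_j)$, so that $1\le L\le D$. For a large real number $T$, which we call the \emph{level}, put
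$$\ell_j:=\lfloor T/\log b_j\rfloor,\qquad Q:=\bb^\ell\asymp e^{dT}.$$
Fix constants $c_1,c_2>0$, independent of $g$ and $T$, such that
$$B(c_1e^{-T})\subseteq\prod_j\big(-b_j^{-\ell_j},b_j^{-\ell_j}\big),\qquad\prod_j\big[-2\lambda_jb_j^{-\ell_j},2\lambda_jb_j^{-\ell_j}\big]\subseteq B(c_2e^{-T}).$$
A vector $\kappa\in\Z^d$ with $\kappa_j\le\ell_j$ for all $j$ is called \emph{resonant} at level $T$ if there is $r\in R$ with $0<|r|<L$ such that, for some choice of signs,
\begin{equation}\label{eq:res}
\eps_jr\equiv\pm(b_j+1)b_j^{\kappa_j}\pmod{b_j^{\ell_j}},\qquad j=1,\dots,d.
\end{equation}
In this case $r/\bb^\kappa$ lies in $R$ and in every $\Z_{b_j}$. Hence $r=a\bb^\kappa$ with a non-zero integer $a$, and $\bb^\kappa<D$.

\begin{lemma}\label{lem:res}
For large $T$ we have $\gamma_g(B(c_1e^{-T}))\ll Q^{-1}\sum_{\kappa\text{ resonant}}\bb^\kappa$.
\end{lemma}

\begin{proof}
If the point belonging to $r$ lies in the ball, then Proposition~\ref{prop:carry}(i) provides $\kappa$ and signs satisfying \eqref{eq:res}. The associated condition on the digits has probability at most $D\bb^\kappa/Q$. Two solutions $r$ with the same $\kappa$ and the same signs differ by an integer multiple of $Q$, so they coincide once $Q\ge2D$.
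\end{proof}

A Poissonian limit would thus need strong resonances at all levels. We show that they must then come from an exact equation, which produces atoms.

\begin{lemma}\label{lem:dichotomy}
Let $g\in H$ and suppose that $\liminf_{s\to0}\gamma_g(B(s))/s^d>0$. Then $\gamma_g$ has atoms different from $0$ in every neighbourhood of $0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:res}, the sum of $\bb^\kappa$ over the resonant $\kappa$ is bounded away from zero for large $T$. For $y\ge0$ there are $O((T+y)^{d-1})$ vectors $\kappa\le\ell$ with $e^{-y-1}<\bb^\kappa\le e^{-y}$. So the vectors with $\bb^\kappa\le T^{-d}$ contribute only $O(1/T)$. At every large level $T$ we can therefore choose a resonant $\kappa=\kappa(T)$ and a corresponding $r(T)=a(T)\bb^\kappa$ with
\begin{equation}\label{eq:sizes}
T^{-d}<\bb^\kappa<D,\qquad|a(T)|\le DT^d,\qquad|\kappa_j|\ll T.
\end{equation}
Here the last bound follows from the first one and $\kappa\le\ell$.

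Call $j$ \emph{active} at level $T$ if $b_j^{\kappa_j}\le e^{3T/4}$. Since $\bb^\kappa<D$, every large level has an active index. Put
$$\theta_j(T):=\frac{|r(T)|}{b_j^{\kappa_j}}=|a(T)|\prod_{i\ne j}b_i^{\kappa_i}.$$
If $j$ is active, then \eqref{eq:res} gives, with a constant $c>0$,
\begin{equation}\label{eq:theta}
\eps_j\theta_j(T)\equiv\pm(b_j+1)\pmod{b_j^{\lceil cT\rceil}}.
\end{equation}

We claim that $\theta_j(T)=\theta_j(T')$ whenever $T$ is large, $T\le T'\le2^dT$, and $j$ is active at both levels. Let $p$ be a prime factor of $b_j$. By \eqref{eq:theta}, both numbers are $p$-adic units, and for a suitable sign the reduced fraction $X/Y=\pm\theta_j(T)/\theta_j(T')$ satisfies $|X-Y|_p\le p^{-cT}$. By \eqref{eq:sizes} we have $|X|,|Y|\le e^{O(T)}$, and the parts of $X$ and $Y$ coprime to $D$ are at most $T^{O(1)}$.

Take the forms $X-Y,Y$ at $p$ and $X,Y$ at the other places of $S$. Their double product is at most
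$$T^{O(1)}p^{-cT}\le\max(|X|,|Y|)^{-\eta}$$
with some $\eta>0$ independent of $T$. By the Subspace Theorem, $X/Y$ belongs to a fixed finite set. Since $|X/Y-1|_p\le p^{-cT}$, it equals $1$ for large $T$. This proves the claim.

Among the levels $T,2T,\dots,2^dT$ there are two, say $T'<T''$, with a common active index $j$. By the claim, $\theta_j(T')=\theta_j(T'')$. As the bases are coprime, the bound on $a$ in \eqref{eq:sizes} gives $\kappa_i(T'')=\kappa_i(T')+O(\log T)$ for $i\ne j$. The bounds on $\bb^\kappa$ then give the same for $i=j$. Hence, for all $i$,
$$b_i^{\kappa_i(T'')}\le T^{O(1)}e^{T'}\le e^{3T''/4}.$$
So all indices are active at level $T''\in[2T,2^dT]$.

Repeating this step, we obtain levels $T_n\to\infty$ with $T_n<T_{n+1}\le2^dT_n$ at which all indices are active. By the claim, each $\theta_j(T_n)$ is eventually equal to a constant $\theta_j$, and \eqref{eq:theta} yields $\eps_j\theta_j=\pm(b_j+1)$. For $r:=|r(T_n)|$ with one large $n$ we thus have $0<r<L$ and
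$$\eps_jr=\pm(b_j+1)b_j^{\kappa_j(T_n)},\qquad j=1,\dots,d.$$
By Proposition~\ref{prop:carry}(iii), $\nu_r$ is purely atomic and has no atom at $0$. By (ii), it charges every neighbourhood of $0$. It has positive weight in \eqref{eq:gamma}, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:never}(b)]
If such a sequence exists, we may assume that $g(N_i)\to g\in H$. Then \eqref{eq:port} and monotonicity give $\gamma_g(B(s))=Vs^d$ for all $s\in(0,s_0)$. By Lemma~\ref{lem:dichotomy} this function has a jump in $(0,s_0)$, which is absurd.
\end{proof}

\subsection{Application to repulsion}

For Theorem~\ref{thm:repulsion} we need to know that the digits of $\eps$ are random when $g$ is a random element of $H$. This is true whatever linear relations hold between the numbers $1/\log b_j$.

Let $E\subseteq\R^d$ be the smallest subspace defined over $\Q$ that contains $\omega:=(1/\log b_j)_j$. For $x\in\R^d$ let $\pi(x)\in G$ be the class of $((b_j^{x_j})_j,1)$.

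\begin{lemma}\label{lem:H}
The group $H$ is the closure of $\pi(E)$. For some $w\in\N$ it contains the image of $\{1\}\times\prod_j(1+b_j^w\Z_{b_j})$.
\end{lemma}

\begin{proof}
By definition, $H$ is the closure of $\pi(\R\omega)$. For $k\in\Z^d$, the element $\pi(k)$ is the class of $(1,(\bb^k/b_j^{k_j})_j)$. Characters of $U$ have finite order. Hence every character $\chi$ of $G$ satisfies $\chi(\pi(x))=e^{2\pi i\,q\cdot x}$ for some $q\in\Q^d$. If $\chi$ is trivial on $H$, then $q\cdot\omega=0$, so $q$ is orthogonal to $E$. By duality, $\pi(E)\subseteq H$.

Rational points are dense in $E$, so $E$ contains an integer vector $k$ with positive entries. Thus $H$ contains the image of the closed subgroup of $U=\prod_{p\mid D}\Z_p^\times$ generated by $(\bb^k/b_j^{k_j})_j$. All components of this element are integers greater than $1$. A power of it lies in $\prod_p(1+p^2\Z_p)\cong\prod_p\Z_p$ and has no trivial component. Since $\Z$ is dense in $\prod_p\Z_p$, the closed subgroup that it generates is open.
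\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repulsion}]
Let $g$ be distributed according to the Haar measure of $H$, with representative $(\lambda,\eps)$ as before. We condition on $\lambda$ and on the residues $\eps_j\bmod b_j^w$. By Lemma~\ref{lem:H}, the $\eps_j$ are then independent and uniform in their residue classes. The following estimates are uniform in the conditioning.

\textit{Upper bound.} Define $T$ by $s=c_1e^{-T}$. For a given $\kappa$ there are at most $2D/\bb^\kappa$ candidates $r=a\bb^\kappa$. For given $r$ and signs, \eqref{eq:res} confines $\eps_j$ to at most one residue class modulo $b_j^{\ell_j-\kappa_j}$, because $b_j+1$ is a unit. So \eqref{eq:res} has probability $O(\bb^\kappa/Q)$, and $\kappa$ is resonant with probability $O(1/Q)=O(s^d)$.

Let $\alpha>0$ and $s\le\alpha$. There are $O((\alpha/s)^d)$ vectors $\kappa\le\ell$ with $\bb^\kappa/Q\ge e^{-\alpha/s}$. With probability $1-O(\alpha^d)$ none of them is resonant, and then Lemma~\ref{lem:res} gives
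\begin{equation}\label{eq:upper}
\gamma_g(B(s))\ll\sum_{m\in\N_0^d,\ \bb^m>e^{\alpha/s}}\bb^{-m}\ll e^{-\alpha/(2s)}.
\end{equation}

\textit{Lower bound.} Now define $T$ by $s/2=c_2e^{-T}$. Let $A\ge1$ and $K:=\lceil A/s\rceil$. The units
$$z_j:=\frac{(b_j+1)b_j^{\ell_j}}{Q\eps_j}\in\Z_{b_j}^\times$$
are independent, and their digits at positions $i\ge w$ are independent and uniform. For $m\in\{K+1,\dots,2K\}^d$ let $\rho(m)\in R$ be the fractional part of $\sum_j(z_j\bmod b_j^{m_j})/b_j^{m_j}$. Then $\rho(m)-z_jb_j^{-m_j}\in\Z_{b_j}$ for all $j$. So $r:=Q\rho(m)$ satisfies \eqref{eq:res} with $\kappa=\ell-m$. We look for an $m$ with $0<r<1/2$.

Replace the digits of $z_j$ at all positions $i<w$, including the negative ones, by new independent uniform digits. Call the resulting digits $z'_{j,i}$, and put
$$Y_j(n):=\sum_{i<n}z'_{j,i}b_j^{i-n},\qquad Y(m):=\sum_jY_j(m_j)\bmod1.$$
For small $s$ we have $\|Y(m)-\rho(m)\|\le d\,2^{w-K}<1/(8Q)$.

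Each $Y_j(n)$ is uniform in $[0,1]$, and $Y_j(n)\equiv b_j^{n'-n}Y_j(n')\pmod1$ for $n\le n'$. Therefore, for $(h,h')\in\Z^2\setminus\{0\}$, the expectation of $e^{2\pi i(hY(m)+h'Y(m'))}$ vanishes unless
$$hb_j^{-m_j}+h'b_j^{-m_j'}=0\qquad\text{for all }j.$$
Since $d\ge2$ and the bases are coprime, this forces $m=m'$. Thus the $K^d$ variables $Y(m)$ are uniform and pairwise independent.

By Chebyshev's inequality, one of them lies in $[\frac1{8Q},\frac3{8Q}]$ with probability at least $1-4Q/K^d=1-O(A^{-d})$. The corresponding $r$ lies in $(0,1/2)$, so it has weight at least $1/2$ in \eqref{eq:gamma}. Proposition~\ref{prop:carry}(ii) now gives
\begin{equation}\label{eq:lower}
\gamma_g(B^\circ(s))\ge\tfrac12\bb^{-m}\ge\tfrac12D^{-2K}.
\end{equation}

\textit{Conclusion.} Choose $\alpha$ small and $A$ large in terms of $\delta$. By \eqref{eq:upper} and \eqref{eq:lower} there is $C$ such that, for all small $s$, the set
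$$\mathcal O:=\big\{g\in H:\gamma_g(B^\circ(s))>e^{-C/s},\ \gamma_g(B(s))<e^{-1/(Cs)}\big\}$$
has measure greater than $1-\delta$. It is open because $\gamma_g$ is continuous in $g$. Take an open set $\mathcal O'$ of measure greater than $1-\delta$ whose closure lies in $\mathcal O$. By \eqref{eq:port} and compactness, the asserted inequalities hold for all large $N$ with $g(N)\in\mathcal O'$. By \eqref{eq:logequi}, these $N$ have lower logarithmic density at least $1-\delta$.
\end{proof}

\subsection{Application to minimal distances}

We first show that the congruences of Proposition~\ref{prop:carry}(iv) have no unexpectedly small solutions, apart from bounded ones.

\begin{lemma}\label{lem:small}
Fix $\eta>0$ and $c_1,\dots,c_d\in\Z$. Let $(X,x,\kappa,\ell)$ run through a sequence with $X\to\infty$, $x\in\Z$ and $\kappa,\ell\in\N_0^d$, such that $0<|x|\le X$, $\bb^\ell\ge X^{1+\eta}$ and, for all $j$,
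$$\max(b_j^{\kappa_j},b_j^{\ell_j})\le b_jX,\qquad x\equiv c_jb_j^{\kappa_j}\pmod{b_j^{\ell_j}}.$$
Then along a subsequence $x$ is constant, and for each $j$ either $b_j^{\ell_j}=X^{o(1)}$ or $c_jb_j^{\kappa_j}=x$.
\end{lemma}

\begin{proof}
We may assume that each $\kappa_j$ is constant or tends to infinity. Let $I$ be the set of $j$ with $c_j\ne0$ and $\kappa_j\to\infty$. Put $y_0:=1$ and $y_j:=b_j^{\kappa_j}$ for $j\in I$. Write $j^*:=j$ for $j\in I$ and $j^*:=0$ otherwise. Then $c_jb_j^{\kappa_j}=c_j'y_{j^*}$ with constants $c_j'$. If $I\ne\emptyset$, then Lemma~\ref{lem:units} applies to $(y_i)_{i\in I\cup\{0\}}$. If $I=\emptyset$, the two conclusions that we draw from it below are trivial.

Apply the Subspace Theorem to the vector $(x,(y_i)_i)$. At every place we take the forms $y_i$, together with $x$ at $\infty$ and $x-c_j'y_{j^*}$ at the primes dividing $b_j$. The double product is at most $|x|/\bb^\ell\le X^{-\eta}$, and all coordinates are $O(X)$. So a fixed non-trivial linear relation holds along a subsequence. By Lemma~\ref{lem:units}(a) it involves $x$. Hence $x=\sum_ia_iy_i$ with fixed rational $a_i$, not all zero.

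Now consider the linear form $\sum_ia_iy_i-c_j'y_{j^*}$, whose value is divisible by $b_j^{\ell_j}$. Suppose that it involves some $y_i$ with $i\ne j$. This $y_i$ is a unit at any prime $p\mid b_j$, so Lemma~\ref{lem:units}(b) gives $p^{-\ell_j}\ge X^{-o(1)}$. Thus $b_j^{\ell_j}=X^{o(1)}$.

Let $J$ be the set of the remaining indices $j$. It has at least two elements, since $\bb^\ell\ge X^{1+\eta}$ and $b_j^{\ell_j}\ll X$. For every $j\in J$ the non-zero vector $(a_i)$ is supported on the single index $j^*$. This is possible only if $j^*=0$ for all $j\in J$, and then $x=c_j'$ for these $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separation}]
For $0\le n<m$ let $\ell_j\ge0$ be the largest integer with $\|\phi_{b_j}(m)-\phi_{b_j}(n)\|<b_j^{-\ell_j}$. This distance is a non-zero fraction with denominator at most $b_jm$, so $b_j^{\ell_j}\le b_jm$. If the inequality of the theorem fails for every $c$, then there is a sequence of pairs with $m\to\infty$ and $\bb^\ell\ge m^{1+\eta}$.

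By Proposition~\ref{prop:carry}(iv) we have $m-n\equiv c_jb_j^{\kappa_j}\pmod{b_j^{\ell_j}}$ with $0\le\kappa_j\le\ell_j$, and we may assume that the $c_j$ are fixed. Apply Lemma~\ref{lem:small} with $X=m$ and $x=m-n$. Along a subsequence, $m-n$ is constant, and $\kappa_j$ is constant for all $j$ in a set $J$ with
$$\prod_{j\in J}b_j^{\ell_j}\ge m^{1+\eta/2}.$$

For $j\in J$, the statement about digits in Proposition~\ref{prop:carry}(iv) shows that $n\equiv a_j\pmod{b_j^{\ell_j}}$ with $|a_j|\le b_j^{\kappa_j+1}$. We may assume that these $a_j$ are fixed. Unless $n=0$ infinitely often, we apply Lemma~\ref{lem:small} again, with $X=m$, $x=n$ and $\kappa=0$, and with $\ell_j$ replaced by $0$ for $j\notin J$. In either case $n$ is constant along a subsequence. Then so is $m$, which contradicts $m\to\infty$.

Finally, the largest of the $d$ factors is at least the $d$-th root of their product. This gives the statement on $\delta_N$.
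\end{proof}

\section{Discussion and Further Research}\label{sec:discussion}

Hofer and Kaltenb\"ock \cite{HK} asked whether the numbers $1/\log b_j$ are linearly independent over $\Q$. Our theorems do not depend on the answer, but by Lemma~\ref{lem:H} it determines the group $H$ that parametrizes the limit processes. Independence means that $E=\R^d$, and this is clear for $d=2$. We cannot settle the question for $d\ge3$, but we can show that exceptions are rare.

We use the \textit{Waldschmidt--Masser theorem}, see \cite{Das}. It concerns an $m\times n$ matrix of logarithms of algebraic numbers whose rank is less than $mn/(m+n)$. It states that, after invertible rational row and column operations, the matrix has an $m'\times n'$ block of zeros with $m'/m+n'/n>1$. The consequence below may be known to specialists. Its case $r=2$ already follows from the six exponentials theorem.

\begin{prop}
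Let $a_1,\dots,a_n\ge2$ be multiplicatively independent integers, and let $r$ be the dimension of the $\Q$-span of the numbers $1/\log a_i$. Then $n\le r^2-r+1$.
\end{prop}

\begin{proof}
For a non-empty set $J$ of indices, let $\rk J$ be the dimension of the span of $1/\log a_i$, $i\in J$. Suppose that $(n-1)/r>r-1$. This inequality is preserved if we pass to a subset that maximizes $(|J|-1)/\rk J$. So we may assume that the full set is a maximizer.

Let $E\subseteq\Q^n$ be the $r$-dimensional subspace whose real span contains $\omega=(1/\log a_i)_i$, and let $Z:=\{z\in\Q^n:\sum_iz_i=0\}$. The bilinear form $\beta(z,x):=\sum_iz_ix_i\log a_i$ on $Z\times E$ satisfies $\beta(z,\omega)=0$. Its matrix therefore has rank at most $r-1<(n-1)r/(n-1+r)$. Hence $\beta$ vanishes on $Z'\times E'$ for rational subspaces $Z'\subseteq Z$ and $E'\subseteq E$ with
$$\frac{\dim Z'}{n-1}+\frac{\dim E'}r>1.$$

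By multiplicative independence, $z_ix_i=0$ for all $i$, $z\in Z'$ and $x\in E'$. Let $J$ be the union of the supports of the vectors in $Z'$. Then $\dim Z'\le|J|-1$ and $\dim E'\le r-\rk J$. It follows that $(|J|-1)/\rk J>(n-1)/r$, a contradiction.
\end{proof}

For example, there is at most one prime $p\ge5$ for which $1/\log2$, $1/\log3$ and $1/\log p$ are linearly dependent. More generally, if $d-1$ prime bases have independent reciprocal logarithms, then independence persists for all but at most $(d-2)^2$ choices of a further prime base.

\medskip
The constant in Theorem~\ref{thm:separation} is ineffective, and we do not know the exact order of $\delta_N$. If Theorem~\ref{thm:repulsion} remained valid for $s$ as small as $1/\log N$, the typical order would be $N^{-1/d}/\log N$. Our proof keeps $s$ fixed and does not establish this. Linear forms in $p$-adic logarithms, which Levin \cite{Lev} applied to the $L_p$-discrepancy of Halton sequences, may give a rate of convergence in Theorem~\ref{thm:limit}. It would also be interesting to know whether Theorems~\ref{thm:never} and~\ref{thm:repulsion} hold for Halton sequences with permuted digits.

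\end{document}
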